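\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\mgo}{\mathfrak m}
\newcommand{\ago}{\mathfrak a}
\newcommand{\pgo}{\mathfrak p}
\newcommand{\qgo}{\mathfrak q}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A sharp quantitative form of de Smit's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\to B$ be a local morphism of Noetherian local rings with $\edim(B)\le\edim(A)$. We prove that a $B$-module never needs more relations over $B$ than over $A$. This is one of a family of sharp inequalities between Betti numbers, valid for all modules, whose vanishing cases are the freeness criteria of Brochard and of Brochard, Iyengar and Khare. We then apply the method to complexes with derived actions: in any defect, the patching argument of Calegari and Geraghty can be replaced by a single Taylor--Wiles level, which is explicit and independent of the ranks of the complexes.
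\end{abstract}

\maketitle

\subsection*{Notations.}
Local rings are commutative and Noetherian. We write $\mgo_A$, $\kappa(A)$ and $\edim(A)$ for the maximal ideal, residue field and embedding dimension of $A$, and $\ell_A$ for length. Given a local morphism $\varphi:A\to B$ and a $B$-module $M$, we put
\[
\beta^A_q(M)=\ell_B\Tor^A_q(\kappa(A),M),\qquad
\beta^B_q(M)=\ell_B\Tor^B_q(\kappa(B),M).
\]
These may be infinite, and we agree that $0\cdot\infty=0$. If $M$ is finite over $A$ and $\kappa(A)=\kappa(B)$, they are the usual Betti numbers.

Following \cite{BIK1}, $\varphi$ is an \emph{exceptional complete intersection} if $A\to\widehat B$ factors as $A\to A'\to\widehat B$, where $A\to A'$ is flat and local with regular closed fiber, and $A'\to\widehat B$ is the quotient by a regular sequence that is linearly independent in $\mgo_{A'}/\mgo_{A'}^2$. Following Lech \cite{Lech}, a sequence $z_1,\dots,z_r$ in $A$ is \emph{independent} if $\sum a_iz_i=0$ forces all $a_i$ to lie in $(z_1,\dots,z_r)$. A minimal system of generators of $\mgo_A$ is independent.

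For maps of odd degree, $[f,g]=fg+gf$. Maps are extended to tensor products by the usual sign rule.

\section{Introduction}

In Diamond's version \cite{Diamond} of the Taylor--Wiles method, a module of modular forms is shown to be free over a deformation ring by patching infinitely many auxiliary levels. De Smit predicted that one level should be enough, for a purely algebraic reason, and Brochard proved this in \cite[Theorem 1.1]{Br1}: if $A\to B$ is a local morphism with $\edim(B)\le\edim(A)$, then an $A$-flat $B$-module is $B$-flat, provided that it is of finite type or that both rings are Artin. Brochard, Iyengar and Khare \cite[Theorem 3.1]{BIK1} then showed that a nonzero finite $B$-module of flat dimension at most $\edim(A)-\edim(B)$ over $A$ is free, and that the morphism is then an exceptional complete intersection. They extended this to complexes of $B$-modules in \cite[Theorem 1.2]{BIK2}. When $A\to B$ is finite and its closed fiber is a complete intersection, Brochard \cite[Theorem 1.4]{Br2} also gave a numerical condition for freeness.

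All these statements are criteria, and they give no information on a module that fails their hypothesis. Our main result is an unconditional inequality.

\begin{thm}\label{thm:main}
Let $\varphi:A\to B$ be a local morphism of Noetherian local rings, let $c=\edim(A)-\edim(B)$, and let $M$ be an arbitrary $B$-module.
\begin{enumerate}[label=(\arabic*)]
\item If $c\ge0$, then for every $q\ge 0$,
\[
\beta^A_q(M)\ \ge\ \binom cq\,\beta^B_0(M)+\binom c{q-1}\,\beta^B_1(M).
\]
\item If $c<0$, then $\beta_1^B(M)\le\beta_1^A(M)+|c|\,\beta_0^A(M)$.
\item If $c\ge0$ and $\varphi$ is an exceptional complete intersection, then for every $q\ge 0$,
\[
\beta^A_q(M)\ \ge\ \sum_{i}\binom ci\,\beta^B_{q-i}(M).
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Assume that $c\ge0$. Then every $B$-module $M$ satisfies
\[
\beta_1^B(M)\le\beta_1^A(M)\qquad\text{and}\qquad\beta_1^B(M)\le\beta_{c+1}^A(M).
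\]
If moreover $\varphi$ is flat, then $\beta_q^B(M)\le\beta_q^A(M)$ for all $q$.
\end{cor}

When the right-hand sides of the two displayed inequalities vanish, we recover the freeness assertions of \cite{Br1} and \cite{BIK1} respectively. Assertion (2) of the theorem covers the range $\edim(B)>\edim(A)$, where there is no freeness criterion. For example, a $B$-module that is free of rank $n$ over $A$ has at most $|c|n$ minimal relations over $B$. For every $\varphi$, the inequalities in degree one are equalities for some nonzero module (Remark~\ref{rem:sharp}). The proof also settles the question in \cite[Remark 2.4]{Br1} about the Artin hypothesis on $B$ (Corollary~\ref{cor:artin}).

In the method of Calegari and Geraghty \cite{CG}, the module is replaced by a complex $F$ of finite free $A$-modules with a \emph{derived action} of $B$, that is, a morphism of $A$-algebras $B\to\End_{D(A)}(F)$. It is asked in \cite[Question 1.1]{BIK2} whether $H_0(F)$ is free over $B$ when $F$ lies in degrees $0,\dots,\edim(A)-\edim(B)$. Positive answers are given there when $A$ is regular, when $F$ is a complex of $B$-modules, and when $B/\mgo_AB$ is a complete intersection. Our second result needs no such assumption on $B$ or on the action. It applies to the group algebras that occur in arithmetic.

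\begin{thm}\label{thm:derived}
Let $A\to B$ be a local morphism of Noetherian local rings, and let $s\ge1$ and $c\ge0$ be integers. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\edim(B)\le s$ and $\widehat A\simeq Q/\ago$, where $Q$ is a regular local ring of dimension $s+c$ and $\ago\subset\mgo_Q^{(c+1)(s-1)+2}$.
\item $A=\Oc[G]$ and $\edim(B/\mgo_\Oc B)\le s$, where $\Oc$ is a field or a discrete valuation ring of residue characteristic $p>0$, and $G$ is a product of $s+c$ cyclic $p$-groups, each of order at least $2s$.
\end{enumerate}
Let $F=(0\to F_c\to\dots\to F_0\to0)$ be a complex of finite free $A$-modules with a derived action of $B$. Then $H_0(F)$ is free over $B$.
\end{thm}

Diamond asked in \cite[Remark 2.2]{Diamond} for an effective level in his criterion. Theorem~\ref{thm:derived} provides one in every defect $c$. It does not answer the question of \cite{BIK2} for arbitrary $A$, and we do not claim that its two thresholds are optimal.

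The proof of Theorem~\ref{thm:main} studies the Koszul homology that Avramov, Iyengar and Miller \cite{AIM} use to define Betti numbers over a morphism. This homology carries operators satisfying the relations of a Clifford algebra; such relations are also used in \cite[\S6 and Appendix]{BIK2}. They split off an exterior factor, as in Nagata's change of rings theorem and its version in \cite[\S4]{BIK2}. A direct estimate then compares the Poincar\'e series only after both have been multiplied by a power of $1+t$. The new step is to remove this factor, by applying the local LYM inequality of extremal set theory twice, in opposite directions.

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:derived} we combine it with the Brian\c con--Skoda theorem to obtain Theorem~\ref{thm:derived}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\Lambda=\bigoplus_j\Lambda^j$ be the exterior algebra on $n$ generators $\epsilon_1,\dots,\epsilon_n$, over a ring that will be clear from the context. Let $\iota_1,\dots,\iota_n$ be the contractions with the dual basis. Over a field, if $Y$ is a finite-dimensional vector space and $S$ is a subspace of $\Lambda^j\otimes Y$, we put
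\[
\nu(S)=\dim(S)\Big/\binom nj .
\]
The first lemma is the local LYM inequality \cite[\S3]{Bollobas}, transferred to subspaces by taking leading monomials as in \cite{AHH}.

\begin{lem}\label{lem:lym}
Let $1\le j\le n$. If $S\subset\Lambda^j\otimes Y$ and $S'\subset\Lambda^{j-1}\otimes Y$ are subspaces with $\iota_iS\subset S'$ for all $i$, then $\nu(S)\le\nu(S')$.
\end{lem}

\begin{proof}
Choose a basis $y_1,y_2,\dots$ of $Y$. Order the monomials $\epsilon_I\otimes y_b$ first by $b$, then by $\sum_{i\in I}2^i$. The dimension of a subspace is the number of leading monomials of its elements. If $g$ has leading monomial $\epsilon_I\otimes y_b$ and $i\in I$, then $\iota_ig$ has leading monomial $\epsilon_{I\smallsetminus\{i\}}\otimes y_b$. So each leading monomial of $S$ gives $j$ leading monomials of $S'$, and each of these is obtained at most $n-j+1$ times. Hence $j\dim S\le(n-j+1)\dim S'$, which is the assertion.
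\end{proof}

\begin{lem}\label{lem:clifford}
Let $C$ be a complex of $B$-modules. Let $\sigma_1,\dots,\sigma_n$ and $\partial_1,\dots,\partial_n$ be $B$-linear maps $C\to C$, of degrees $1$ and $-1$ respectively, such that
\begin{equation}\label{eq:clifford}
[d,\sigma_i]=[d,\partial_i]=0,\qquad \sigma_i^2=[\sigma_i,\sigma_j]=0,\qquad[\partial_j,\sigma_i]=\delta_{ij}.
\end{equation}
Put $W=H(C)$, $U^j=\sum_{|I|=j}\sigma_IW$ and $Y=W/U^1$, where $\sigma_I$ is the ordered product of the $\sigma_i$ for $i\in I$. Then:
\begin{enumerate}[label=(\arabic*)]
\item The map $\Lambda^j\otimes Y\to U^j/U^{j+1}$, $\epsilon_I\otimes w\mapsto\sigma_Iw$, is bijective. We have $\partial_iU^j\subset U^{j-1}$, and $\partial_i$ induces the contraction $\iota_i$ on these quotients.
\item The natural map $Y\to H(C/\sigma C)$ is bijective, where $\sigma C=\sum_i\sigma_iC$.
\end{enumerate}
\end{lem}

\begin{proof}
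The relations give $\partial_i\sigma_I=\iota_i(\sigma_I)\pm\sigma_I\partial_i$, which proves the assertions on $\partial_i$. The map in (1) is surjective, and it is injective for $j=0$. If $j\ge1$, all contractions of an element of its kernel vanish by induction, so this element is zero.

The same formula shows that the chain map $\partial_n\cdots\partial_1\sigma_1\cdots\sigma_n$ is equal to $\mathrm{id}+\sum_i\sigma_i\theta_i$, where each $\theta_i$ is a polynomial in the $\sigma$'s and $\partial$'s. This map kills $\sigma C$, so it defines a section of the projection $C\to C/\sigma C$. Hence the map in (2) is surjective. The chain map also induces the identity of $Y$, so the map in (2) is injective.
\end{proof}

We now come to the main estimate.

\begin{lem}\label{lem:main}
Let $B$ be a local ring with residue field $k$, and let $X$ be a complex of $B$-modules. Let $K$ be the Koszul complex on $n$ elements of $\mgo_B$, with contractions $\xi_1,\dots,\xi_n$. Suppose that $C=K\otimes_BX$ carries operators $\sigma_1,\dots,\sigma_n$, $\partial_1,\dots,\partial_n$ satisfying \eqref{eq:clifford}, and that:
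\begin{enumerate}[label=(\roman*)]
\item each $\partial_i$ is induced by a map $X\to X$ that anticommutes with $d$;
\item $\mgo_B$ and all the maps $[\xi_\alpha,\sigma_i]$ act as zero on $H(C)$.
\end{enumerate}
Then $\dim_kH_q(C/\sigma C)\le\ell_BH_q(X)$ for every $q$.
\end{lem}

\begin{proof}
We use the notation of Lemma~\ref{lem:clifford}. We must bound $\dim Y_q$, and we may assume that $H_q(X)$ has finite length. By (ii), $W$ is a $k$-vector space and each $U^j$ is stable under the $\xi_\alpha$.

Let $Z_q\subset X_q$ be the module of cycles. For a submodule $N$ with $dX_{q+1}\subset N\subset Z_q$, consider the subcomplex
\[
X_N=(\cdots\to X_{q+2}\to X_{q+1}\to N\to0)
\]
of $X$. Let $W(N)$ be the image of $H(K\otimes X_N)$ in $W$. For $0\le j\le n$, let $G_j(N)$ be the image of $U^j\cap W(N)_{q+j}$ in $(U^j/U^{j+1})_{q+j}=\Lambda^j\otimes Y_q$. For $N'\subset N$, put
\[
\Sigma(N',N)=\sum_{j=0}^n\binom nj^{-1}\dim\bigl(G_j(N)/G_j(N')\bigr).
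\]
This quantity is additive along chains of submodules. We will show that
\begin{equation}\label{eq:sandwich}
\dim Y_q\ \le\ \Sigma(dX_{q+1},Z_q)\ \le\ \ell_BH_q(X).
\end{equation}

\emph{The second inequality.} By additivity, it suffices to prove that $\Sigma(N',N)\le1$ when $N/N'\simeq k$. In this case the quotient of $K\otimes X_N$ by $K\otimes X_{N'}$ is $K\otimes k=\Lambda$, shifted by $q$. Its differential is zero, and the $\xi_\alpha$ act on it as the contractions. Let $S\subset\Lambda$ be the image of $H(K\otimes X_N)$. The long exact sequence of homology gives a surjection
\[
\rho:S\longrightarrow W(N)/W(N'),
\]
which raises degrees by $q$ and commutes with the $\xi_\alpha$. Let $S^j$ be the inverse image under $\rho$ of the image of $U^j\cap W(N)$, and let $S^j_i=S^j\cap\Lambda^i$. Both $S^j_j/S^{j+1}_j$ and $G_j(N)/G_j(N')$ are isomorphic to the component of degree $q+j$ of
\[
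\frac{U^j\cap W(N)}{U^{j+1}\cap W(N)+U^j\cap W(N')}.
\]
Each $S^j$ is stable under the contractions. So Lemma~\ref{lem:lym} gives $\nu(S^{j+1}_{j+1})\le\nu(S^{j+1}_j)$ for $j<n$, and therefore
\begin{align*}
\Sigma(N',N)&=\sum_{j=0}^n\bigl(\nu(S^j_j)-\nu(S^{j+1}_j)\bigr)\\
&\le\sum_{j=0}^{n-1}\bigl(\nu(S^j_j)-\nu(S^{j+1}_{j+1})\bigr)+\nu(S^n_n)=\nu(S^0_0)\le1 .
\end{align*}

\emph{The first inequality.} Put $W'=W(dX_{q+1})$ and $W''=W(Z_q)$. We claim that
\begin{equation}\label{eq:three}
W'_q=0,\qquad W''_{q+n}=W_{q+n},\qquad\partial_iW'\subset W''.
\end{equation}
The complex $K$ lies in degrees $0,\dots,n$. The first equality holds because $X_{dX_{q+1}}$ has homology only in degrees $>q$. The second holds because $X/X_{Z_q}$ has homology only in degrees $<q$. For the inclusion, note that $X_{dX_{q+1}}$ contains the quasi-isomorphic subcomplex $(\cdots\to X_{q+2}\to Z_{q+1}\to0)$, which $\partial_i$ maps into $X_{Z_q}$ by (i).

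Let $V$ be a finite-dimensional subspace of $Y_q$. Let $G'_j$ and $G''_j$ be the intersections of $\Lambda^j\otimes V$ with $G_j(dX_{q+1})$ and $G_j(Z_q)$ respectively. By \eqref{eq:three} and Lemma~\ref{lem:clifford}\,(1), we have
\[
G'_0=0,\qquad G''_n=\Lambda^n\otimes V,\qquad\iota_iG'_{j+1}\subset G''_j .
\]
Lemma~\ref{lem:lym} gives $\nu(G'_{j+1})\le\nu(G''_j)$ for $j<n$. Since $G''_j/G'_j$ embeds in $G_j(Z_q)/G_j(dX_{q+1})$, we get
\begin{align*}
\Sigma(dX_{q+1},Z_q)&\ge\sum_{j=0}^n\bigl(\nu(G''_j)-\nu(G'_j)\bigr)\\
&=\nu(G''_n)+\sum_{j=0}^{n-1}\bigl(\nu(G''_j)-\nu(G'_{j+1})\bigr)\ge\dim V .
\end{align*}
As $V$ is arbitrary, this proves \eqref{eq:sandwich}.
\end{proof}

The complexes to which we apply this lemma have the following structure.

\begin{defi}
Let $x=(x_1,\dots,x_r)$ be a sequence in a ring $B$. An \emph{$x$-complex} is a complex $E$ of $B$-modules with $B$-linear operators $e_1,\dots,e_r$ of degree $1$ and $\partial_1,\dots,\partial_r$ of degree $-1$, such that
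\[
[d,e_i]=x_i,\qquad[d,\partial_i]=0,\qquad e_i^2=[e_i,e_j]=0,\qquad[\partial_j,e_i]=\delta_{ij}.
\]
We call it \emph{basic} if, as a graded module over the exterior algebra $B\langle e_1,\dots,e_r\rangle$, it has a basis made of one element of degree $0$ and of elements of degree $\ge2$.
\end{defi}

The next lemma is a simple form of Gulliksen's construction of derivations on Tate resolutions; see \cite[Chapter 1]{GL}.

\begin{lem}\label{lem:resolution}
If $z=(z_1,\dots,z_r)$ is an independent sequence in $A$, then $A/(z)$ has a free resolution $R$ that is a basic $z$-complex.
\end{lem}

\begin{proof}
Start from the Koszul algebra $A\langle e_1,\dots,e_r\rangle$ on $z$. Kill its homology in degrees $1,2,\dots$ by adjoining free dg module generators of degrees $2,3,\dots$. This gives $R$ and the operators $e_i$.

Set $\partial_j(1)=0$. We define $\partial_jb$ for the other basis elements $b$ by induction on the degree, and extend $\partial_j$ by the rule $[\partial_j,e_i]=\delta_{ij}$. This rule implies that $[d,\partial_j]$ commutes with the $e_i$, so we only need $d\partial_jb=-\partial_jdb$. By induction, $\partial_jdb$ is a cycle of degree $|b|-2$, and we must check that it is a boundary. This is clear if $|b|>2$. If $|b|=2$, then $db=\sum a_ie_i$ with $\sum a_iz_i=0$, so $\partial_jdb=a_j$ lies in $(z)=dR_1$.
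\end{proof}

\begin{prop}\label{prop:main}
Let $B$ be a local ring with residue field $k$. Let $E$ be a basic $x$-complex, where $x_1,\dots,x_r\in\mgo_B$, and put $c=r-\edim(B)$. There is a complex $T$ of free $B$-modules in degrees $\ge0$, with $H_0(T)=k$, such that for every $B$-module $M$ the numbers
\[
\tau_q=\ell_BH_q(T\otimes_BM)\qquad\text{and}\qquad\lambda_q=\ell_BH_q(E\otimes_BM)
\]
satisfy $\tau_0=\beta_0^B(M)$, $\tau_1\ge\beta_1^B(M)$ and
\[
\sum_i\binom ci\tau_{q-i}\le\lambda_q\quad\text{if }c\ge0,\qquad\quad
\tau_q\le\sum_i\binom{|c|}i\lambda_{q-i}\quad\text{if }c<0 .
\]
\end{prop}

\begin{proof}
Put $s=\edim(B)$. Number the $x_i$ so that $x_1,\dots,x_m$ give a basis of the span of $x$ in $\mgo_B/\mgo_B^2$. Complete them by $v_1,\dots,v_{s-m}$ to a minimal system of generators of $\mgo_B$. For $m<i\le r$ we can write
\[
x_i=\sum_{j\le m}a_{ij}x_j+\sum_\alpha w_{i\alpha}v_\alpha\qquad\text{with }a_{ij}\in B,\ w_{i\alpha}\in\mgo_B .
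\]
Let $K(v)$ be the Koszul algebra on $v$, with generators $\eta_\alpha$. On $K(v)\otimes E$, consider the operators
\[
\sigma_i=e_i-\sum_{j\le m}a_{ij}e_j-\sum_\alpha w_{i\alpha}\eta_\alpha\qquad(m<i\le r).
\]
Together with $\partial_{m+1},\dots,\partial_r$, they satisfy \eqref{eq:clifford}. Moreover $[\xi_\alpha,\sigma_i]=-w_{i\alpha}\in\mgo_B$. We define
\[
T=\bigl(K(v)\otimes E\bigr)\big/\sigma\bigl(K(v)\otimes E\bigr).
\]
Since $E$ is basic, $T$ is free over the exterior algebra on $e_1,\dots,e_m$ and the $\eta_\alpha$. We have $T_0=B$ and $dT_1=\mgo_B$, which gives $\tau_0=\beta^B_0(M)$. Adding free summands to $T$ in degrees $\ge2$ turns it into a resolution of $k$. So $H_1(T\otimes M)$ surjects onto $\Tor_1^B(k,M)$, and $\tau_1\ge\beta_1^B(M)$.

There are $r-m$ operators $\sigma_i$ and $s-m$ elements $v_\alpha$, and Lemma~\ref{lem:main} requires these numbers to be equal. Let $L$ be the Koszul complex on $|c|$ zeros.

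If $c\ge0$, take $K=K(v)\otimes L$ and $X=E\otimes M$, with $n=r-m$. Then $C/\sigma C\simeq T\otimes M\otimes L$.

If $c<0$, take $K=K(v)$ and $X=E\otimes M\otimes L$, with $n=s-m$. Add to the $\sigma_i$ the multiplications by the generators of $L$, and add to the $\partial_i$ the contractions of $L$. Then $C/\sigma C\simeq T\otimes M$.

In both cases the $x_i$ and the $v_\alpha$ are null-homotopic on $C$, so $\mgo_BH(C)=0$. Thus Lemma~\ref{lem:main} applies, and it gives the stated inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Let $R$ be the resolution of $\kappa(A)$ that Lemma~\ref{lem:resolution} attaches to a minimal system of $r$ generators of $\mgo_A$. Apply Proposition~\ref{prop:main} to $E=B\otimes_AR$. Then $\lambda_q=\beta^A_q(M)$, and assertions (1) and (2) follow. Taking $q=1$ and $q=c+1$ in (1) gives the two displayed inequalities of the corollary.

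For the remaining assertions, it suffices to show that $T$ is a resolution of $k=\kappa(B)$, because then $\tau_q=\beta_q^B(M)$ for all $q$. If $\varphi$ is flat and $c\ge0$, this follows from the proposition with $M=B$, since $\lambda_q=0$ for $q>0$.

Suppose that $\varphi$ is an exceptional complete intersection, with factorization $A\to A'\to\widehat B$. We keep the notation $s$, $m$, $v$ of the previous proof. Let $t$ be the dimension of the regular ring $A'/\mgo_AA'$. Since $A\to A'$ is flat, $\edim(A')=r+t$. So the kernel of $A'\to\widehat B$ is generated by a regular sequence of length $g=r+t-s$, and $\Tor^{A'}(k,\widehat B)$ has total dimension $2^g$.

The $v_\alpha$ minimally generate $\mgo_B/\mgo_AB$. Hence we can lift them to $A'$, and add $t-s+m$ elements of $\Ker(A'\to\widehat B)$, to get a sequence $v'$ that induces a regular system of parameters of $A'/\mgo_AA'$. The complex $K(v';A')\otimes_AR$ is then a free resolution of $k$ over $A'$. Computing with it, and using Lemma~\ref{lem:clifford}, we find
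\[
2^g=2^{t-s+m}\dim H\bigl(K(v)\otimes E\bigr)=2^{t-s+m}\,2^{r-m}\dim H(T)=2^g\dim H(T).
\]
Therefore $H(T)=k$.
\end{proof}

\begin{rem}\label{rem:sharp}
The following examples show that Theorem~\ref{thm:main} is sharp.
\begin{enumerate}[label=(\alph*)]
\item For any $\varphi$, the module $M=\kappa(B)$ has $\beta_1^A(M)=\edim(A)$ and $\beta_1^B(M)=\edim(B)$. It gives equality in (2), and in (1) for $q=1$.
\item Let $A$ be regular and let $B$ be its quotient by $c$ members of a regular system of parameters. Then (3) is an equality for every finite $B$-module. So is (1), for every $q$, if the module has projective dimension at most $1$ over $B$.
\item Assertion (3) does not hold for all morphisms. For $A=k[[x]]$ and $B=A/(x^2)$, we have $c=0$, $\beta_2^A(k)=0$ and $\beta_2^B(k)=1$.
\item In (1), $\beta_0^B$ cannot be replaced by $\beta_0^A$. Map $A=k[x,y,z]/(x,y,z)^2$ to $B=k[u,v]/(u,v)^4$ by $(x,y,z)\mapsto(u^2,uv,v^2)$. Then $c=1$ and $\beta_0^A(B)=3$, while $\beta_1^A(B)=3\ell(A)-\ell(B)=2$.
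\end{enumerate}
\end{rem}

\begin{cor}\label{cor:artin}
Let $A\to B$ be a local morphism with $\edim(B)\le\edim(A)$. If there is an $A$-flat $B$-module $M$ with $M\ne\mgo_AM$, then $B/\mgo_AB$ is Artin. In particular, if $A$ is Artin and $B$ has a nonzero $A$-flat module, then $B$ is Artin.
\end{cor}

\begin{proof}
After tensoring with $\widehat B$, we may assume that $B$ is a quotient of a regular local ring of dimension $\edim(B)$. Then $\edim(B_\pgo)<\edim(B)$ for every prime $\pgo\ne\mgo_B$.

Let $\pgo$ be an associated prime of the $B$-module $\ov M=M/\mgo_AM$, and put $c'=\edim(A)-\edim(B_\pgo)\ge0$. Run the proof of Proposition~\ref{prop:main} for $B_\pgo\otimes_AR$ and $M_\pgo$. By flatness, $X$ is quasi-isomorphic to $\ov M_\pgo$. So $H(C)$ lies in degrees $0,\dots,n$, and $H_n(C)$ contains the nonzero socle of $\ov M_\pgo$. By Lemma~\ref{lem:clifford}, $H(T\otimes M_\pgo)\otimes L$ is nonzero and concentrated in degree $0$. Hence $c'=0$ and $M_\pgo\ne\pgo M_\pgo$. It follows that $\mgo_B$ is the only associated prime of $\ov M$, and that $M\neq\mgo_BM$.

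Choose $w\in M\smallsetminus\mgo_BM$ and $i$ with $\mgo_B^iw\subset\mgo_AM$, and put $J=\mgo_AB+\mgo_B^{i+1}$. By Corollary~\ref{cor:main}, $\Tor^B_1(\kappa(B),M)=0$. So $M/JM$ is free over the Artin ring $B/J$, and $w$ is part of a basis. Therefore $\mgo_B^i\subset J$, and Nakayama's lemma gives $\mgo_B^i\subset\mgo_AB$.
\end{proof}

\section{Application to patching in positive defect}\label{sec:derived}

The proof of Theorem~\ref{thm:derived} rests on the following criterion. When the $z_i$ minimally generate $\mgo_A$, it is the freeness assertion of \cite[\S6]{BIK2}, and the homotopies $h_i$ below are taken from there. Allowing an arbitrary independent sequence will let us use powers of the generators.

\begin{prop}\label{prop:derived}
Let $A\to B$ be a local morphism with $\edim(B)\le s$. Let $z_1,\dots,z_{s+c}$ be an independent sequence in $\mgo_A$ such that the images of $z_{s+1},\dots,z_{s+c}$ lie in $(z_1,\dots,z_s)B$. If $F$ is a complex of finite free $A$-modules in degrees $0,\dots,c$ with a derived action of $B$, then $M=H_0(F)$ is free over $B$.
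\end{prop}

\begin{proof}
Put $\qgo=(z)$ and $\ov F=F/\qgo F$. By independence, $\qgo/\qgo^2$ is free over $A/\qgo$ with basis $z$. So the connecting map of the exact sequence
\[
0\to\qgo F/\qgo^2F\to F/\qgo^2F\to\ov F\to0
\]
has components $\gamma_j:H_i(\ov F)\to H_{i-1}(\ov F)$ for $1\le j\le s+c$. Explicitly, if $df=\sum z_jf_j$, then $\gamma_j[f]=[f_j]$.

Write $z_{s+i}=\sum_{j\le s}b_{ij}z_j$ in $B$, and represent the action of $b_{ij}$ by a chain map $\tilde b_{ij}:F\to F$. There are homotopies $h_1,\dots,h_c$ such that
\begin{equation}\label{eq:homotopy}
dh_i+h_id=z_{s+i}-\sum_{j\le s}z_j\tilde b_{ij}.
\end{equation}
The right-hand side vanishes modulo $\qgo$, so $h_i$ acts on $H(\ov F)$. Applying \eqref{eq:homotopy} to an element $f$ as above and reading off the coefficient of $z_{s+j}$, we get $[\gamma_{s+j},h_i]=\delta_{ij}$ on $H(\ov F)$.

We claim that
\begin{equation}\label{eq:H1}
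H_1(\ov F)=\sum_ih_iH_0(\ov F).
\end{equation}
Let $y\in H_1(\ov F)$ and $y'=y-\sum_ih_i\gamma_{s+i}y$. The $\gamma_j$ vanish on $H_0(\ov F)$, so $\gamma_{s+j}y'=0$ for $1\le j\le c$. The commutation relations then give
\[
\gamma_{s+i}\,h_i\cdots h_1y'=h_{i-1}\cdots h_1y'\qquad(1\le i\le c).
\]
But $h_c\cdots h_1y'$ lies in $H_{c+1}(\ov F)=0$. Hence $y'=0$, which proves the claim.

Let $R$ be the resolution of $A/\qgo$ given by Lemma~\ref{lem:resolution}. Put $E=B\otimes_AR$, $X=E\otimes_BM$ and
\[
\zeta_i=e_{s+i}-\sum_{j\le s}b_{ij}e_j\qquad(1\le i\le c).
\]
We have $X_1/dX_2=\qgo\otimes_AM$, so $H_1(X)=\Ker(\qgo\otimes_AM\to M)$. Send a class $[f]\in H_1(\ov F)$ to the image of $df\in\qgo F_0=\qgo\otimes_AF_0$ in $\qgo\otimes_AM$. This defines a map $H_1(\ov F)\to H_1(X)$. It is surjective, because a relation $\sum z_jm_j=0$ in $M$ lifts to an equality $\sum z_jf_j=df$ in $F_0$. If $g\in F_0$ has class $m\in M$, then by \eqref{eq:homotopy} the image of $[h_ig]$ is
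\[
z_{s+i}\otimes m-\sum_{j\le s}z_j\otimes b_{ij}m ,
\]
which is the class of $\zeta_i(1\otimes m)$. So \eqref{eq:H1} gives $H_1(X)=\sum_i\zeta_iH_0(X)$. The operators $\zeta_i$ and $\partial_{s+i}$ on $X$ satisfy \eqref{eq:clifford}. By Lemma~\ref{lem:clifford}\,(2), we conclude that $H_1(X/\zeta X)=0$.

Finally, for $j\le s$, the operators $e_j$ and $\partial_j+\sum_ib_{ij}\partial_{s+i}$ anticommute with all the $\zeta_i$. They make $E/\zeta E$ a basic $(z_1,\dots,z_s)$-complex over $B$. Since $s\ge\edim(B)$, Proposition~\ref{prop:main} gives
\[
\beta_1^B(M)\le\ell_BH_1(X/\zeta X)=0 .
\]
The module $M$ is finite over $A$, hence over $B$, so it is free.
\end{proof}

We will use the Brian\c con--Skoda theorem in the form proved by Lipman and Sathaye \cite{LS}: \emph{if an ideal $J$ of a regular ring is generated by $s$ elements, then the integral closure of $J^s$ is contained in $J$.}

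\begin{proof}[Proof of Theorem~\ref{thm:derived}]
We may assume that $M=H_0(F)$ is nonzero. We first enlarge the base. For a local ring $A$, write $A(t)=A[t]_{\mgo_A[t]}$. The image $B_0$ of $B$ in $\End_{D(A)}(F)$ is a finite local $A$-algebra, so $B_0\otimes_AA(t)=B_0(t)$. Hence $F\otimes_AA(t)$ has a derived action of $B(t)$, and its $H_0$ is $M\otimes_BB(t)$. The hypotheses are preserved, and freeness descends from $B(t)$ to $B$. So we may assume that $\kappa(A)$ is infinite. In case (b), if $\Oc$ is a discrete valuation ring, we also adjoin a square root of a uniformizer to $\Oc$, $A$ and $B$. This does not change $B/\mgo_\Oc B$. Thus in case (b) we may assume that $p\in\mgo_\Oc^2$.

Put $r=s+c$. In case (a), let $B_1=B$ and let $x_1,\dots,x_r$ minimally generate $\mgo_A$. In case (b), let $B_1=B/\mgo_\Oc B$ and $x_i=g_i-1$, where the $g_i$ generate the cyclic factors of $G$. By Cohen's theorem, $\widehat B_1$ is a quotient of a regular local ring $P$ of dimension at most $s$. Lift the images of the $x_i$ to elements $f_i\in\mgo_P$.

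The ideal $I=(f_1,\dots,f_r)$ has analytic spread at most $s$. So $s$ general linear combinations of the $f_i$ generate a reduction of $I$ \cite[Chapter 8]{HS}. Here ``general'' refers to a nonempty Zariski open condition on the residues of the coefficients, which can be met in the infinite subfield $\kappa(A)$ of $\kappa(P)$. We change $x$ by an invertible matrix over $A$ in case (a), and over $\Oc$ in case (b), and we change $f$ accordingly. In this way we may assume that $J=(f_1,\dots,f_s)$ is a reduction of $I$. Then $f_i^s\in J$ for all $i$ by the Brian\c con--Skoda theorem. Since $B_1\to\widehat B_1$ is faithfully flat, we get
\[
x_i^s\in(x_1,\dots,x_s)B_1\qquad(s<i\le r).
\]

Consider the sequence
\[
z=(x_1,\dots,x_s,\ x_{s+1}^s,\dots,x_r^s).
\]
If we are in case (b) and $\Oc$ is not a field, we put a uniformizer in front of it; note that $\edim(B)\le s+1$ in this case. The theorem will follow from Proposition~\ref{prop:derived}, applied with $s$ or $s+1$, once we know that $z$ is independent in $A$. By faithful flatness, this can be checked in $\widehat A$. It suffices to present $A$ or $\widehat A$ as $Q/\ago$, in such a way that $z$ lifts to a regular sequence of $Q$ generating an ideal $\qgo$ with $\ago\subset\qgo^2$.

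In case (a), the $x_i$ lift to a regular system of parameters of $Q$, so $z$ lifts to a regular sequence. A monomial in these parameters that is not in $\qgo^2$ has degree at most $s+c(s-1)$. Therefore
\[
\ago\subset\mgo_Q^{s+c(s-1)+1}=\mgo_Q^{(c+1)(s-1)+2}\subset\qgo^2 .
\]

In case (b), let $Q$ be the localization of $\Oc[S_1,\dots,S_r]$ at $(\mgo_\Oc,S_1,\dots,S_r)$. Then $A=Q/\ago$, where $\ago$ is generated by the elements $(1+S_i)^{p^{n_i}}-1$ and $p^{n_i}$ is the order of $g_i$. The $x_i$ lift to a basis of the linear forms in the $S_i$, so $z$ lifts to a regular sequence. Let $n=\min n_i$. Since the Frobenius map is additive modulo $p$, we have
\[
\ago\subset(p,S_1^{p^n},\dots,S_r^{p^n})=(p,x_1^{p^n},\dots,x_r^{p^n}).
\]
This ideal is contained in $\qgo^2$, because $p\in\mgo_\Oc^2$ and $p^n\ge2s$.
\end{proof}

\begin{rem}
In the Calegari--Geraghty method, as described in \cite[\S1 and \S5]{BIK2}, $G$ is the group attached to a set of Taylor--Wiles primes, $B$ is a deformation ring and $c$ is the defect. The integer $s$ does not depend on the level. Whenever these data have the form required in Theorem~\ref{thm:derived}\,(b), it is enough to choose one set of primes, of norms congruent to $1$ modulo a power $p^n\ge2s$. If $\ago_G$ is the augmentation ideal of $\Oc[G]$, it follows that $H_0(F\otimes_{\Oc[G]}\Oc)$ is free over $B/\ago_GB$, which is the conclusion of the patching argument. In particular, $n=1$ suffices when $p\ge2s$. The arithmetic inputs, namely the existence of the derived action and the range of degrees of $F$, remain hypotheses.
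\end{rem}

\end{document}
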